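\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\sxdeg}{sxdeg}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title[Semidefinite extension degree in dimension five]
{The semidefinite extension degree is unbounded in dimension five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14P10, secondary 90C22, 52A20, 41A17}

\begin{abstract}
Let $K\subset\R^n$ be a spectrahedral shadow. Its semidefinite extension
degree is the least $d$ such that $K$ is a projection of a set defined by
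finitely many linear matrix inequalities of size $d$. We show that this
number cannot be bounded in terms of $n$, already for $n=5$. We give an
explicit semialgebraic family of compact convex sets $K_\delta\subset\R^5$,
$0<\delta\le1$, each of which is a spectrahedral shadow of extension degree
at least $\log(1/\delta)/1400$. We also construct, for every $d$, a subset of
$\R^5$ of extension degree at least $d$ that is represented by a single
linear matrix inequality of size $O(d)$. The lower bound comes from the
initial forms of a semialgebraic sum of squares decomposition, together with
a Bernstein inequality for vectors of exponential sums.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^n$ be a convex set. A \emph{semidefinite representation} of
$K$ is a description
\begin{equation}\label{eq:lift}
K=\pi\bigl(\{z\in\R^k : A_1(z)\succeq0,\dots,A_r(z)\succeq0\}\bigr),
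\end{equation}
where $\pi$ is an affine map and the $A_\nu$ are symmetric matrices of affine
functions. If such a description exists, $K$ is called a
\emph{spectrahedral shadow}. Averkov \cite{Av} defines the
\emph{semidefinite extension degree} $\sxdeg(K)$ as the least $d$ for which
all $A_\nu$ can be taken of size at most $d$. There is no restriction on $k$
or $r$. Thus $\sxdeg(K)\le1$ characterizes polyhedra, and $\sxdeg(K)\le2$
characterizes the feasible sets of second-order cone programming.

Fawzi shows that the cone of positive semidefinite $3\times3$ matrices has
extension degree three \cite{Fa1}. Averkov extends this to all matrix sizes,
and shows that the closed convex hull of the moment curve in $\R^{2k}$ has
extension degree $k+1$ \cite{Av}. In the other direction, Scheiderer proves
$\sxdeg(K)\le2$ for every closed convex semialgebraic set in the plane
\cite{Sch2}, and $\sxdeg(K)\le\lfloor n/2\rfloor+1$ for the closed convex
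hull of every semialgebraic curve in $\R^n$ \cite{Sch3}. Neither bound
depends on the degrees or the coefficients of the polynomials that describe
$K$.

This leaves open whether the extension degree of a spectrahedral shadow in
$\R^n$ is bounded by a function of $n$. The lower bounds in \cite{Fa1, Av},
and their generalization by Saunderson \cite{Sa}, come from neighborly
families of faces and never exceed $n+1$. The dimension count of Li and Shu
\cite{LS}, which concerns the total size of a representation, is also limited
by $n$. The obstructions found by Scheiderer \cite{Sch1} and by Bodirsky,
Kummer and Thom \cite{BKT} show that certain sets have no semidefinite
representation at all. We know of no published example of a spectrahedral
shadow in $\R^5$ whose extension degree exceeds three.

In this paper we show that there is no such bound for any $n\ge5$. We
construct compact convex sets $K_\delta\subset\R^5$, for $0<\delta\le1$, with
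the following properties:
\begin{enumerate}
\item
the $K_\delta$ form one semialgebraic family, so the number and the degrees
of the polynomials needed to describe them are bounded;
\item
every $K_\delta$ is a spectrahedral shadow;
\item
$\sxdeg(K_\delta)\ge\frac1{1400}\log(1/\delta)$.
\end{enumerate}
This is Theorem~\ref{thm:main}. So even in fixed dimension and degree, the
necessary matrix size can grow linearly with the number of digits of one
coefficient. In Theorem~\ref{thm:tight} we obtain subsets of $\R^5$ given by
one large matrix inequality whose size cannot be reduced by more than a
constant factor, however many inequalities are used instead. By duality, the
bound for curves in \cite{Sch3} has no analogue for surfaces
(Corollary~\ref{cor:surfaces}). Dimensions three and four are not treated
here.

The sets are easy to write down. The cone over $K_\delta$ consists of the
pairs $(p,w)$, where $p\in\R[x]$ is a convex polynomial of degree at most
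four and $w\ge0$, such that
\[
p(x)-\frac{y^2}{6}\,p''(x)+(1+\delta)\frac{y^4}{24}\,p''''(x)+wy\ \ge\ 0
\quad\text{for all }x\in\R,\ y\ge0 .
\]
For fixed $y$ the left hand side is a quartic in $x$, and its Gram matrices
depend on one parameter $\beta$. A semidefinite representation is obtained by
choosing $\beta$ as a Puiseux polynomial in $y$. For suitable $(p,w)$, every
valid choice drops by a fixed amount on a fixed interval and stays bounded up
to $y=\delta^{-1/4}$. This is possible for every $\delta>0$, but the squares
in the resulting certificate cannot all have few terms. Their numbers of
terms are controlled by the sizes of the matrices in \eqref{eq:lift}.

In \S\ref{sec:background} we recall the facts we need on factorizations and
Puiseux expansions. The sets $K_\delta$ are defined in \S\ref{sec:cones}, and
in \S\ref{sec:upper} we construct their semidefinite representations. Sums of
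squares with fractional exponents were brought into this subject in
\cite{BKT}. In \S\ref{sec:exp} we extend an inequality of Borwein and
Erd\'elyi \cite{BE} to vectors of exponential sums. In \S\ref{sec:lower} we
prove the lower bound and the main theorems. There we pass to the lowest
degree terms of a sum of squares, an idea we take from \cite{Sch1}, and keep
track of the rank of each summand.

\section{Background}\label{sec:background}

We use the convention that $\sxdeg(K)\ge1$, and $\sxdeg(K)=\infty$ if $K$ is
not a spectrahedral shadow. Linear equations may be added to \eqref{eq:lift}
at no cost, since we can parametrize their solution space. Semialgebraic maps
are not assumed to be continuous; we refer to \cite{BCR} for their basic
properties. Logarithms are natural, and $|\cdot|$ is the Euclidean norm.

The \emph{rank} of a function $\theta\colon X\times Y\to\R$ is the dimension
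of the span of the functions $\theta(\cdot,\eta)$, $\eta\in Y$. It is at most
$d$ if and only if all determinants
$\det(\theta(\xi_i,\eta_j))_{0\le i,j\le d}$ vanish. Hence a pointwise limit
of functions of rank at most $d$ has rank at most $d$.

The next lemma is a version of the factorization theorem of Gouveia, Parrilo
and Thomas \cite{GPT}; for its semialgebraic form see \cite{Fa2} and
\cite[\S2]{Sch2}. We include the short proof.

\begin{lem}\label{lem:factor}
Let $K$ be a non-empty convex set with $\sxdeg(K)\le d$. Let
$P\colon X\to K$ be a semialgebraic map, and let $(L_\eta)_{\eta\in Y}$ be a
semialgebraic family of affine functions that are nonnegative on $K$. Then
there is a finite decomposition
\[
L_\eta(P(\xi))=\sum_k\theta_k(\xi,\eta)^2,\qquad
\theta_k(\xi,\eta)=\sum_{i=1}^d g_{ki}(\xi)\,h_{ki}(\eta),
\]
with semialgebraic functions $g_{ki}$ on $X$ and $h_{ki}$ on $Y$.
\end{lem}

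\begin{proof}
Write $K=\pi(Z)$ as in \eqref{eq:lift}, with matrices of size at most $d$.
Replacing $\R^k$ by the affine hull of $Z$, we may assume that $Z$ has an
interior point $z_0$. The kernel of $A_\nu(z_0)$ is then contained in the
kernel of every $A_\nu(z)$. Dividing it out, we may assume
$A_\nu(z_0)\succ0$. By semidefinite duality there are $c(\eta)\ge0$ and
$B_\nu(\eta)\succeq0$ with
\[
L_\eta(\pi(z))=c(\eta)+\sum_\nu\operatorname{tr}\bigl(A_\nu(z)B_\nu(\eta)\bigr)
\quad\text{for all }z.
\]
We choose these semialgebraically in $\eta$, and we choose a preimage
$z(\xi)\in Z$ of $P(\xi)$ semialgebraically in $\xi$. For the $\theta_k$ we
take $\sqrt{c(\eta)}$ and the entries of the matrices
$A_\nu(z(\xi))^{1/2}B_\nu(\eta)^{1/2}$.
\end{proof}

We need Puiseux's theorem with a parameter in the following form; see
\cite{Pa}.

\begin{thm}\label{thm:puiseux}
Let $g$ be a semialgebraic function on $\R\times\R_{>0}$. For all but
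finitely many $t_0\in\R$ there are positive integers $e$ and $N$ such that,
for $(t,z)$ close to $(t_0,0)$ with $z>0$, the function $z^e g(t,z^N)$ is
given by a convergent power series in $t-t_0$ and $z$.
\end{thm}

We also use that a symmetric matrix over $\R[z]$ which is positive
semidefinite for every $z\in\R$ has the form $H^{\mathsf T}H$, for a
rectangular matrix $H$ over $\R[z]$ \cite[\S7]{CLR}.

A \emph{Puiseux polynomial} in $y$ is a finite real linear combination of
powers $y^\gamma$ with $\gamma\in\Q$. Puiseux polynomials of bounded degree
are already dense in the following sense.

\begin{lem}\label{lem:dense}
Let $\kappa>0$ be rational. The functions $y^\gamma/(1+y^\kappa)$ with
$\gamma\in[0,\kappa]\cap\Q$ span a dense subspace of $C([0,\infty])$.
\end{lem}

\begin{proof}
Let $\nu$ be a finite signed measure on $[0,\infty]$ that annihilates these
functions. The function
$\gamma\mapsto\int_{(0,\infty)}y^\gamma(1+y^\kappa)^{-1}\,d\nu$ is
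holomorphic on the strip $0<\operatorname{Re}\gamma<\kappa$ and vanishes at
its rational points, so it is zero. On the line
$\operatorname{Re}\gamma=\kappa/2$ it is a Fourier transform in the variable
$\log y$. Thus $\nu$ vanishes on $(0,\infty)$. Taking $\gamma=0$ and
$\gamma=\kappa$ shows that $\nu$ has no mass at $0$ or at $\infty$.
\end{proof}

Finally we recall two facts on polynomial approximation \cite[Chapter~1]{Ri}.
Let $T_n$ be the Chebyshev polynomial of degree $n$. By Jackson's theorem, a
function on $[-1,1]$ with Lipschitz constant $\Lambda$ is within $6\Lambda/n$
of a polynomial of degree at most $n$. If a polynomial $q$ of degree at most
$n$ satisfies $|q|\le1$ on $[-1,1]$, then $|q(z)|\le T_n(z)\le(2z)^n$ for
$z\ge1$.

\section{A Family of Cones}\label{sec:cones}

Let $V=\R[x]_{\le4}\times\R$, a vector space of dimension six, and fix
$\delta\in[0,1]$. For $(p,w)\in V$ put
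\[
F_{p,w}(x,y)=p(x)-\frac{y^2}{6}\,p''(x)+(1+\delta)\frac{y^4}{24}\,p''''(x)+wy.
\]

\begin{dfn}\label{dfn:cones}
Let $C_\delta$ be the set of $(p,w)\in V$ such that $p''\ge0$ on $\R$,
$w\ge0$, and $F_{p,w}\ge0$ on $\R\times\R_{\ge0}$. Let
\[
K_\delta=\{(p,w)\in C_\delta : w+p(0)+p(1)+p(2)+p(3)+p(4)=1\}.
\]
\end{dfn}

The set $C_\delta$ is a closed convex cone. Its elements satisfy
$p(x)=F_{p,w}(x,0)\ge0$, so $K_\delta$ is a compact base of $C_\delta$. We
identify the affine hyperplane containing $K_\delta$ with $\R^5$. By
quantifier elimination, the $K_\delta$ are the fibers of one semialgebraic
subset of $[0,1]\times\R^5$.

For $t\in\R$ and $s>0$ define
\[
(p,w)_{t,s}=\Bigl(s^4\,p\Bigl(\frac{x-t}{s}\Bigr),\ s^3w\Bigr).
\]
Then
\begin{equation}\label{eq:action}
F_{(p,w)_{t,s}}(x,y)=s^4\,F_{p,w}\Bigl(\frac{x-t}{s},\frac ys\Bigr),
\end{equation}
so these transformations preserve $C_\delta$.

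\subsection{The Gram Parameter}

We call $(p,w)$ \emph{reduced} if $p=x^4+6ax^2+bx+c$. In this case
\[
F:=F_{p,w}=x^4+(6a-2y^2)x^2+bx+c+wy-2ay^2+(1+\delta)y^4 .
\]
For every $\beta\in\R$ we have
\begin{equation}\label{eq:gram}
F=(x^2-y^2+3a-\beta)^2+Q_\beta,\qquad Q_\beta=2\beta x^2+bx+R_\beta(y),
\end{equation}
where
\begin{equation}\label{eq:R}
R_\beta(y)=c-(\beta-3a)^2+wy+(4a-2\beta)y^2+\delta y^4 .
\end{equation}

\begin{dfn}
A number $\beta$ is \emph{admissible at $y$} if $Q_\beta(x,y)\ge0$ for all
$x\in\R$.
\end{dfn}

\begin{example}\label{ex:main}
Let $p_0=x^4+6x^2-16x+10$ and $w\ge10$. Here
\[
R_\beta(y)=10-(\beta-3)^2+wy+(4-2\beta)y^2+\delta y^4,
\]
and $\beta$ is admissible at $y$ if and only if $\beta>0$ and
$\beta R_\beta(y)\ge32$. For $0\le y\le w/4$ we have $R_4(y)\ge9$, and for
$y\ge w/4$ we have $R_2(y)\ge34$. So at every $y\ge0$ one of the numbers $4$
and $2$ is admissible, and $(p_0,w)\in C_\delta$. We write
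\[
O_w=\{(p_0,w)_{t,s} : t\in\R,\ s>0\}\subset C_\delta .
\]
\end{example}

In this example a drop of $\beta$ cannot be avoided.

\begin{lem}\label{lem:drop}
In Example~\ref{ex:main}, let $y\ge0$ satisfy $\delta y^4\le1$, and let
$\beta$ be admissible at $y$. Then $\beta\le w$. If $y=1/(4w)$ then
$\beta>3$, and if $y=4w$ then $\beta<5/2$.
\end{lem}

\begin{proof}
We have $R_\beta(y)>0$. If $\beta\ge3$, this gives
\[
(\beta-3)^2<11+wy-2y^2\le11+w^2/8\le(w-3)^2,
\]
which proves $\beta\le w$. If $y=1/(4w)$, then
$R_\beta(y)\le10+\frac14+4y^2+y^4<\frac{21}2$, so $\beta>3$. If $y=4w$ and
$\beta\ge5/2$, then $R_\beta(y)\le11+wy-y^2=11-12w^2<0$, a contradiction.
\end{proof}

\section{Semidefinite Representations}\label{sec:upper}

In this section we assume $\delta>0$. For a positive integer $M$ let $W_M$ be
the space of functions on $\R\times\R_{\ge0}$ spanned by the monomials
$x^iy^{j/(2M)}$, where $i$ and $j$ are nonnegative integers with
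$i+j/(2M)\le2$. It has dimension $6M+3$. Let $\Sigma_M$ be the cone of sums
of squares of elements of $W_M$.

The cone $\Sigma_M$ is the image of the cone of positive semidefinite
matrices of size $6M+3$ under the Gram map. It is closed, because no non-zero
positive semidefinite matrix is mapped to zero. It is stable under the
substitutions in \eqref{eq:action}, and $\Sigma_M\subset\Sigma_{M'}$ if $M$
divides $M'$. Put
\[
C_{\delta,M}=\{(p,w)\in V : p''\ge0\text{ on }\R,\ w\ge0,\
F_{p,w}\in\Sigma_M\},\qquad K_{\delta,M}=K_\delta\cap C_{\delta,M}.
\]
The condition $p''\ge0$ is a linear matrix inequality of size two. Hence
$K_{\delta,M}$ is a compact spectrahedral shadow, represented by one block
diagonal matrix of size $6M+6$.

\begin{lem}\label{lem:select}
Let $(p,w)$ be reduced, and let $\beta(y)$ be a polynomial in $y^{1/M}$ with
exponents in $[0,2]$. If $\beta(y)$ is admissible at $y$ for every $y\ge0$,
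then $F_{p,w}\in\Sigma_M$.
\end{lem}

\begin{proof}
Substitute $\beta(y)$ into \eqref{eq:gram}. The first summand is the square
of an element of $W_M$. After setting $y=z^{2M}$, the matrix
\[
\begin{pmatrix}2\beta&b/2\\ b/2&R_\beta\end{pmatrix}
\]
has entries in $\R[z]$ and is positive semidefinite for all real $z$. So
$Q_\beta=\sum_j(f_jx+g_j)^2$ with $f_j,g_j\in\R[z]$. The diagonal entries
have degrees at most $4M$ and $8M$, hence $\deg f_j\le2M$ and
$\deg g_j\le4M$. Thus $f_jx+g_j\in W_M$.
\end{proof}

\subsection{Exactness}

\begin{thm}\label{thm:shadow}
For every $\delta\in(0,1]$ there is $M$ with $C_\delta=C_{\delta,M}$. In
particular $C_\delta$ and $K_\delta$ are spectrahedral shadows.
\end{thm}

We identify a reduced pair with its vector of parameters $\tau=(a,b,c,w)$.
Let $\Pi$ be the compact set of reduced pairs in $C_\delta$ that satisfy
\[
|a|^{1/2}+|b|^{1/3}+|c|^{1/4}+|w|^{1/3}=1 .
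\]
On $\Pi$ we have $a\ge0$ and $w\ge0$. Let $\tau_*=(0,0,0,1)\in\Pi$.

For $(y,\tau)\in\R\times\R^4$ let $\mu=\min_xF(x,y)$, let $\xi$ be a point
where this minimum is attained, and put $\beta_0=\xi^2-y^2+3a$. The
polynomial $Q_{\beta_0}=F-(x^2-\xi^2)^2$ has value $\mu$ and derivative zero
at $x=\xi$. Therefore
\begin{equation}\label{eq:min}
F=(x^2-\xi^2)^2+2\beta_0(x-\xi)^2+\mu .
\end{equation}
We have $\beta_0\ge0$. This follows by taking $x=-\xi$ if $\xi\ne0$, and by
taking $x$ small if $\xi=0$. So \eqref{eq:min} shows that $\xi^2$ does not
depend on the choice of the minimizer. It follows that $\xi^2$, $\beta_0$ and
$\mu$ are continuous semialgebraic functions of $(y,\tau)$. Where
$\beta_0>0$, the minimizer is unique and
$\partial_x^2F(\xi,y)=8\xi^2+4\beta_0>0$. Near such points $\beta_0$ and
$\mu$ are analytic, by the implicit function theorem.

As $y\to\infty$, the coefficients of the monic quartic $y^{-4}F(yx,y)$
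converge to those of $(x^2-1)^2+\delta$, uniformly on $\Pi$. Hence
\begin{equation}\label{eq:infty}
\xi^2/y^2\to1,\qquad\beta_0/y^2\to0,\qquad\mu/y^4\to\delta
\qquad(y\to\infty),
\end{equation}
uniformly on $\Pi$. We need two lemmas on these functions.

\begin{lem}\label{lem:interval}
There is $\varepsilon>0$ such that, for all $\tau\in\Pi$ and $y\ge0$, every
number between $\beta_0$ and $\beta_0+2\varepsilon\mu/(1+y^2)$ is admissible
at $y$.
\end{lem}

\begin{proof}
By \eqref{eq:infty} there is $B\ge1$ with $\xi^2\le B(1+y^2)$ and
$0\le\mu\le B(1+y^2)^2$ on $\R_{\ge0}\times\Pi$. Take $\varepsilon=1/(6B)$,
and let $0\le e\le2\varepsilon\mu/(1+y^2)$. Then $e\le1+y^2$, and
\[
Q_{\beta_0+e}=Q_{\beta_0}+2e(x^2-\xi^2)-e^2
\ge\mu-e(2\xi^2+e)\ge\mu-3Be(1+y^2)\ge0 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:zeros}
Let $\tau\in\Pi$ with $\tau\ne\tau_*$. Then $\mu(\cdot,\tau)$ has finitely
many zeros in $[0,\infty)$, and $\beta_0>0$ at each of them. If $0$ is a
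zero, then $\partial_y\mu(0,\tau)>0$.
\end{lem}

\begin{proof}
Suppose that $\mu=\beta_0=0$ at some $y\ge0$. Then $\xi^2=y^2-3a$ and
$F(x,y)=(x^2-\xi^2)^2$. If $y=0$, then $a\ge0$ forces $\xi=0$ and $p=x^4$,
so $\tau=\tau_*$. If $y>0$, then $(\xi,y)$ is a local minimum of $F$, whereas
\[
\partial_yF(\xi,y)=w+8ay+4\delta y^3>0 .
\]
Both cases are impossible, so $\beta_0>0$ at every zero of $\mu$. In
particular $\mu$ is analytic near each of its zeros. The set of zeros in
$[0,\infty)$ is semialgebraic, and it is compact by \eqref{eq:infty}. None of
its components is an interval of positive length, since $\mu$ would be
analytic at the right endpoint. So it is finite.

Let $0$ be a zero, with minimizer $\xi$. Then
$\partial_y\mu(0,\tau)=\partial_yF(\xi,0)=w$. If $w=0$, then
$F(\xi,y)=-p''(\xi)y^2/6+(1+\delta)y^4$ with $p''(\xi)=8\xi^2+4\beta_0>0$.
This is negative for small $y>0$, a contradiction.
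\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shadow}]
We have to find $M$ with $F_{p,w}\in\Sigma_M$ for all $(p,w)\in C_\delta$.
The pair $(x^4,0)$ lies in $C_\delta$, and
$F_{x^4,0}=(x^2-y^2)^2+\delta y^4\in\Sigma_1$. Adding small multiples of this
pair and using that $\Sigma_M$ is closed, we may assume $\deg p=4$. By
scaling and by \eqref{eq:action} it then suffices to treat the elements of
$\Pi$. Since $\Pi$ is compact, it is enough to find, for each $\tau_0\in\Pi$,
an integer $M$ that works on a neighborhood of $\tau_0$ in $\Pi$. We do so by
means of Lemma~\ref{lem:select}.

First let $\tau_0=\tau_*$. For $\tau$ close to $\tau_*$ take the constant
$\beta=\beta_0(0,\tau)$, which is admissible at $0$. By \eqref{eq:R},
\[
Q_\beta(x,y)\ge Q_\beta(x,0)+wy-2\beta y^2+\delta y^4 .
\]
As $\tau\to\tau_*$ we have $w\to1$ and $\beta\to0$. Since
$y^2\le y+y^4$ for $y\ge0$, the number $\beta$ is admissible at all $y\ge0$
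as soon as $2\beta\le\min(w,\delta)$.

Now let $\tau_0\ne\tau_*$. With $\varepsilon$ as in Lemma~\ref{lem:interval}
put
\[
\rho=\varepsilon\mu/(1+y^2),\qquad\varphi=\beta_0+\rho .
\]
For $\tau$ near $\tau_0$ we construct Puiseux polynomials $\beta_\tau$, with
exponents in a fixed finite subset of $[0,2]$, such that
\begin{equation}\label{eq:goal}
|\beta_\tau(y)-\varphi(y,\tau)|\le\rho(y,\tau)\quad\text{for all }y\ge0 .
\end{equation}
By Lemmas~\ref{lem:select} and~\ref{lem:interval} this will finish the proof.

Let $y_1,\dots,y_r$ be the positive zeros of $\mu(\cdot,\tau_0)$, let
$n_1,\dots,n_r$ be their orders, and let $n=\sum n_i$. Put $e=1$ if
$\mu(0,\tau_0)=0$, and $e=0$ otherwise. Choose a rational number
$\vartheta>0$ with $n\vartheta<1$, and put $z=y^\vartheta$ and
$\kappa=2-e-n\vartheta>0$. By Lemma~\ref{lem:zeros}, $\rho$ and $\varphi$ are
analytic near each $(y_i,\tau_0)$, and also near $(0,\tau_0)$ if $e=1$.

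By Weierstrass preparation, near $(y_i,\tau_0)$ the function $\rho$ is a unit
times a monic polynomial $\omega_{i,\tau}(z)$ of degree $n_i$ whose
coefficients are analytic in $\tau$. Put
$\omega_\tau=\prod_i\omega_{i,\tau}$. By Weierstrass division and the Chinese
remainder theorem there is a polynomial $P_\tau(z)$ of degree less than $n$,
with coefficients analytic in $\tau$, such that
\[
\psi(y,\tau):=\frac{y^{-e}\bigl(\varphi(y,\tau)-e\,\varphi(0,\tau)\bigr)
-P_\tau(z)}{\omega_\tau(z)}
\]
is analytic near every $(y_i,\tau_0)$. If $r=0$ we take $\omega_\tau=1$ and
$P_\tau=0$. The function $\psi$ is continuous near $(0,\tau_0)$ as well. By
\eqref{eq:infty}, $\psi(y,\tau_0)/(1+y^\kappa)$ extends continuously to
$[0,\infty]$. Moreover, Lemma~\ref{lem:zeros} and \eqref{eq:infty} show that
$\rho(y,\tau_0)$ is at least a positive constant times
$y^e|\omega_{\tau_0}(z)|(1+y^\kappa)$ on $[0,\infty)$. So
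Lemma~\ref{lem:dense} gives a Puiseux polynomial $G(y)$, with exponents in
$[0,\kappa]$, such that
\begin{equation}\label{eq:half}
y^e\,|\omega_{\tau_0}(z)|\cdot|G(y)-\psi(y,\tau_0)|\le\tfrac12\rho(y,\tau_0)
\quad\text{for all }y\ge0 .
\end{equation}
Define
\[
\beta_\tau(y)=e\,\varphi(0,\tau)+y^e\bigl(P_\tau(z)+\omega_\tau(z)G(y)\bigr).
\]
Its exponents lie in a fixed finite subset of $[0,2]$, and
$\beta_\tau-\varphi=y^e\omega_\tau(z)(G-\psi)$.

Since $[0,\infty]$ is compact, it remains to check the inequality in
\eqref{eq:goal} on a neighborhood of each point $(y_0,\tau_0)$ of
$[0,\infty]\times\Pi$. If $y_0$ is finite and not a zero of
$\mu(\cdot,\tau_0)$, it follows from \eqref{eq:half} by continuity. For
$y_0=\infty$ the same argument applies after division by $y^2$, because
$\rho/y^2\to\varepsilon\delta>0$. For $y_0=y_i$ it applies after cancelling
the common factor $|\omega_{i,\tau}(z)|$; here we use that $\rho\ge0$ for
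$\tau\in\Pi$. Finally let $y_0=0$ and $e=1$. Then
$\rho(y,\tau)=\rho(0,\tau)+y\rho_1(y,\tau)\ge y\rho_1(y,\tau)$, where
$\rho_1$ is continuous and $\rho_1(0,\tau_0)>0$. By \eqref{eq:half} we have
$|\omega_\tau(G-\psi)|\le\frac12\rho_1$ at $(0,\tau_0)$, hence
$|\omega_\tau(G-\psi)|\le\rho_1$ nearby. This proves \eqref{eq:goal}.
\end{proof}

\subsection{A Certificate of Logarithmic Size}

The proof above gives no bound on $M$. For a single orbit $O_w$ with large
$w$ there is a good one. It will only be used in Theorem~\ref{thm:tight}.

\begin{prop}\label{prop:log}
Let $T=\exp(480)$ and $w_0=6T+32$. If $M$ is a multiple of $4$ with
$2^M\ge35/\delta$, then $O_{w_0}\subset C_{\delta,M}$.
\end{prop}

\begin{proof}
By \eqref{eq:action} it suffices to treat $(p_0,w_0)$. Let $\chi$ be the
function on $[0,2]$ that equals $1$ for $u\le1$ and $\max(0,1-M(u-1)/480)$
for $u\ge1$. By Jackson's theorem there is a polynomial $q$ of degree at most
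$M/4$ with $|q-\chi|\le1/20$ on $[0,2]$. For $u\ge2$ we have
$2(u-1)\le u^2$, and therefore $|q(u)|\le\frac{21}{20}u^{M/2}$. Put
\[
\beta(y)=1+3\,q(y^{1/M})^2 .
\]
We check that $\beta R_\beta(y)\ge32$ for all $y\ge0$, so that
Lemma~\ref{lem:select} applies.

For $y\le1$ we have $\frac72\le\beta\le\frac92$. Thus
$w_0y+(4-2\beta)y^2\ge0$, and
$\beta R_\beta\ge\beta(10-(\beta-3)^2)\ge34$.

For $1\le y\le2^M$ we have $1\le\beta\le5$, and $\beta\le2$ if $y\ge T$. Thus
$(4-2\beta)y^2\ge-6Ty$ and $R_\beta\ge6+(w_0-6T)y\ge32$.

For $y\ge2^M$ we have $1\le\beta\le5y$. Thus
$R_\beta\ge w_0y+\delta y^4-35y^3\ge32$.
\end{proof}

\section{Exponential Sums}\label{sec:exp}

An \emph{exponential sum with $d$ terms} is a function
$u\mapsto\sum_{j=1}^dc_j\exp(\lambda_ju)$ with real $c_j$ and $\lambda_j$.
For $r=1$, the following inequality is due to Borwein and Erd\'elyi
\cite{BE}. The point for us is that the exponents may differ from one
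coordinate to the next, while the bound does not depend on $r$. As in
\cite{BE}, we pass to odd parts and compare with Chebyshev polynomials.

\begin{prop}\label{prop:bernstein}
Let $f\colon\R\to\R^r$ be a map each of whose coordinates is an exponential
sum with at most $d$ terms. Then, for all $u_0\in\R$ and $L>0$,
\[
|f'(u_0)|\le\frac{2d-1}{L}\,\max_{|u-u_0|\le L}|f(u)| .
\]
\end{prop}

We first recall Laguerre's argument for Descartes' rule of signs. For a real
entire function $G$, let $v(G)$ be the number of sign changes in the sequence
of its Taylor coefficients at $0$.

\begin{lem}\label{lem:descartes}
Let $G\ne0$ be a real entire function with $G(c)=0$ for some $c>0$. Then
$v(G)\ge v\bigl(G/(z-c)\bigr)+1$.
\end{lem}

\begin{proof}
Write $G=\sum G_jz^j$ and $S_k=\sum_{j\le k}G_jc^j$. The $k$-th coefficient
of $G/(z-c)$ is $-c^{-k-1}S_k$. Suppose that $S_{k_0},\dots,S_{k_m}$ are
non-zero and alternate in sign, where $k_0<\dots<k_m$, and put $k_{-1}=-1$.
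For each $i$, some $G_j$ with $k_{i-1}<j\le k_i$ has the sign of $S_{k_i}$.
Since $S_k\to0$, some $G_j$ with $j>k_m$ has the sign of $-S_{k_m}$. So
$v(G)\ge m+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bernstein}]
We may assume $u_0=0$ and $L=1$. For $i=1,\dots,d$ put
\[
u_i=\cos\frac{(i-1)\pi}{2d-1}\in(0,1],\qquad
\ell_i(u)=\frac u{u_i}\prod_{j\ne i}\frac{u^2-u_j^2}{u_i^2-u_j^2},\qquad
\kappa_i=|\ell_i'(0)| .
\]
The $\ell_i$ are the Lagrange basis for the odd polynomials of degree at most
$2d-1$, so $T_{2d-1}=\sum_i(-1)^{i-1}\ell_i$. The numbers $\ell_i'(0)$
alternate in sign. Hence $\sum_i\kappa_i=|T_{2d-1}'(0)|=2d-1$.

Fix distinct positive numbers $\lambda_1,\dots,\lambda_d$, and let $E$ be the
span of the functions $\sinh(\lambda_ju)$. We claim that
\begin{equation}\label{eq:nodes}
|g'(0)|\le\sum_{i=1}^d\kappa_i\,|g(u_i)|\quad\text{for all }g\in E .
\end{equation}
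Let $g=\sum c_j\sinh(\lambda_ju)\ne0$, and write $g(u)=uG(u^2)$. The $k$-th
Taylor coefficient of $G$ is $\sum_jc_j\lambda_j^{2k+1}/(2k+1)!$. A non-zero
exponential sum with $d$ terms has at most $d-1$ real zeros, so $v(G)\le d-1$.
By Lemma~\ref{lem:descartes}, $g$ does not vanish at all of $u_1,\dots,u_d$.
Evaluation at these points is therefore an isomorphism $E\to\R^d$. By the
triangle inequality it suffices to prove \eqref{eq:nodes} when $g$ vanishes
at all of them except one, say $u_i$. In this case Lemma~\ref{lem:descartes}
shows that the Taylor coefficients of
\[
H(z)=G(z)\Big/\prod_{j\ne i}(z-u_j^2)
\]
have no sign change. Thus $|H(0)|\le|H(u_i^2)|$, which says that
$|g'(0)|\le\kappa_i|g(u_i)|$. This proves the claim.

Now let $g(u)=\frac12(f(u)-f(-u))$. Every coordinate of $g$ lies in a space
of the form $E$, and the $\kappa_i$ do not depend on $E$. From
\eqref{eq:nodes} and the triangle inequality in $\R^r$ we get
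\[
|f'(0)|=|g'(0)|\le\sum_i\kappa_i|g(u_i)|\le(2d-1)\max_{|u|\le1}|f(u)| .
\qedhere
\]
\end{proof}

\section{The Lower Bound and the Main Theorems}\label{sec:lower}

\subsection{Initial Forms}

We use the notation of Example~\ref{ex:main}. We say that a convex set
$K\subset K_\delta$ \emph{covers} $O_w$ if it contains a positive multiple of
every element of $O_w$. The next proposition is a converse to
Lemma~\ref{lem:select}: an arbitrary representation of such a set produces a
choice of admissible parameters, built from Puiseux polynomials with few
terms.

\begin{prop}\label{prop:initial}
Let $w\ge10$, and let $K\subset K_\delta$ be a convex set that covers $O_w$,
with $\sxdeg(K)\le d$. Then there is a map $U\colon\R_{>0}\to\R^r$, for some
$r$, such that
\begin{enumerate}
\item
every coordinate of $U$ is a Puiseux polynomial with at most $d$ terms;
\item
for every $y>0$, the number $\frac12|U(y)|^2$ is admissible at $y$ for
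$(p_0,w)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $F=F_{p_0,w}$. For $(t,s)$ and $(x,y)$ in $\R\times\R_{>0}$ put
\[
D(t,s;x,y)=s^4\,F\Bigl(\frac{x-t}s,\frac ys\Bigr).
\]
This is a homogeneous polynomial of degree four, and it does not change if
$t$ and $x$ are translated by the same amount. By \eqref{eq:action} it is the
value at $(p_0,w)_{t,s}$ of a linear function, depending on $(x,y)$, that is
nonnegative on $K$. Apply Lemma~\ref{lem:factor} to the multiples of the
points $(p_0,w)_{t,s}$ that lie in $K$, and absorb the square root of the
scaling factor into the $g_{ki}$. We obtain
\[
D=\sum_{k=1}^r\theta_k^2,\qquad
\theta_k=\sum_{i=1}^dg_{ki}(t,s)\,h_{ki}(x,y),
\]
with semialgebraic $g_{ki}$ and $h_{ki}$.

Choose $t_0\in\R$ at which Theorem~\ref{thm:puiseux} applies to all $g_{ki}$
and all $h_{ki}$. By the translation invariance of $D$ we may assume $t_0=0$.
Near the origin, each $\theta_k$ is then a convergent power series in $t$,
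$x$, $s^{1/N}$ and $y^{1/N}$, divided by a power of $sy$. Grade these series
by total degree in $t,s,x,y$. Every homogeneous part is a finite sum. Let $m$
be the least degree that occurs in any $\theta_k$, and let $\bar\theta_k$ be
the part of degree $m$ of $\theta_k$. A sum of squares of real functions, not
all zero, is not zero. So $\sum_k\bar\theta_k^2$ is the lowest degree part of
$D$. It follows that $m=2$ and
\[
D=\sum_{k=1}^r\bar\theta_k^2 .
\]
At every point of $(\R\times\R_{>0})^2$ we have
\[
\bar\theta_k(t,s;x,y)=\lim_{\lambda\to0^+}\lambda^{-2}\,
\theta_k(\lambda t,\lambda s;\lambda x,\lambda y).
\]
Therefore $\bar\theta_k$ has rank at most $d$.

The function $\bar\theta_k$ is a polynomial in $t$ and $x$, and
$\bar\theta_k^2\le D$. Hence $\bar\theta_k(t+c,s;x+c,y)$ is a bounded
polynomial in $c$, so it is constant. Thus $\bar\theta_k$ is a polynomial in
$x-t$, and its degree is at most two. We can write the vector
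$\bar\theta=(\bar\theta_1,\dots,\bar\theta_r)$ as
\[
\bar\theta=(x-t)^2\,U_2(s,y)+(x-t)\,U_1(s,y)+U_0(s,y).
\]
Put $U(y)=U_1(1,y)$.

The $k$-th coordinate of $U_1$ equals
$\frac12(\bar\theta_k(0,s;1,y)-\bar\theta_k(0,s;-1,y))$. As a function on
$\R_{>0}\times\R_{>0}$ it therefore has rank at most $d$. It is homogeneous
of degree one, so it has the form $\sum_\gamma c_\gamma s^{1-\gamma}y^\gamma$.
Distinct powers are linearly independent, so the rank of such a function is
its number of non-zero terms. This proves (1).

For (2), set $t=0$ and $s=1$, so that $F=|x^2U_2+xU+U_0|^2$. Comparing the
coefficients of $x^4$ and $x^3$ gives $|U_2|=1$ and $\langle U_2,U\rangle=0$.
Let $U_0^\perp$ be the component of $U_0$ orthogonal to $U_2$. Then
\[
F=\bigl(x^2+\langle U_2,U_0\rangle\bigr)^2+|xU+U_0^\perp|^2 .
\]
This is \eqref{eq:gram} for $\beta=3-y^2-\langle U_2,U_0\rangle$. So
$Q_\beta=|xU+U_0^\perp|^2$. In particular $\beta$ is admissible at $y$, and
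the coefficient of $x^2$ shows $2\beta=|U|^2$.
\end{proof}

\begin{thm}\label{thm:lower}
Let $0<\delta\le1$ and $w\ge10$, and let $K\subset K_\delta$ be a convex set
that covers $O_w$. Then
\[
2\sxdeg(K)-1\ \ge\ \frac{\frac14\log(1/\delta)-\log(4w)}
{10\sqrt{2w}\,\log(4w)} .
\]
\end{thm}

\begin{proof}
Let $d=\sxdeg(K)$, $h=\log(4w)$ and $L=\frac14\log(1/\delta)-h$. We may
assume $d<\infty$ and $L>0$. Take $U$ as in Proposition~\ref{prop:initial}
and put $f(u)=U(\exp u)$. The coordinates of $f$ are exponential sums with at
most $d$ terms. The condition $\delta y^4\le1$ means $\log y\le h+L$, so
Lemma~\ref{lem:drop} gives
\[
|f(u)|\le\sqrt{2w}\ \text{ for }u\le h+L,\qquad
|f(-h)|>\sqrt6,\qquad|f(h)|<\sqrt5 .
\]
By Proposition~\ref{prop:bernstein} we have $|f'|\le(2d-1)\sqrt{2w}/L$ on
$[-h,h]$. Therefore
\[
\frac15<\sqrt6-\sqrt5<|f(h)-f(-h)|\le\frac{2h\,(2d-1)\sqrt{2w}}{L},
\]
which is the assertion.
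\end{proof}

\subsection{Main Theorems}

\begin{thm}\label{thm:main}
For $0<\delta\le1$, the compact convex set $K_\delta\subset\R^5$ is a
spectrahedral shadow, and
\[
\sxdeg(K_\delta)\ \ge\ \frac1{1400}\,\log\frac1\delta .
\]
In particular, for every $n\ge5$, the semidefinite extension degree is
unbounded on a semialgebraic family of compact spectrahedral shadows in
$\R^n$.
\end{thm}

\begin{proof}
The first claim is Theorem~\ref{thm:shadow}. If $\log(1/\delta)\le1400$, the
inequality is trivial. Otherwise we apply Theorem~\ref{thm:lower} with
$w=10$, which is possible by Example~\ref{ex:main}. Since
$10\sqrt{20}\log40<175$ and $\log40<4$, we get
\[
2\sxdeg(K_\delta)\ge1+\frac{\frac14\log(1/\delta)-4}{175}
\ge\frac{\log(1/\delta)}{700}.
\]
For the last claim, embed $\R^5$ linearly into $\R^n$.
\end{proof}

By Proposition~\ref{prop:log}, the order of growth in
Theorem~\ref{thm:lower} cannot be improved for $w=w_0$. This leads to the
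second main result.

\begin{thm}\label{thm:tight}
There is an absolute constant $A$ with the following property. For every
$d\ge1$ there is a compact convex set $K\subset\R^5$ with $\sxdeg(K)\ge d$
that has a semidefinite representation by a single matrix of size at most
$Ad$.
\end{thm}

\begin{proof}
Let $w_0$ be as in Proposition~\ref{prop:log}, and define $\delta$ by
\[
\tfrac14\log(1/\delta)=\bigl(1+20\sqrt{2w_0}\,d\bigr)\log(4w_0).
\]
Let $M$ be the least multiple of $4$ with $2^M\ge35/\delta$, and put
$K=K_{\delta,M}$. This set is represented by one matrix of size $6M+6=O(d)$.
It covers $O_{w_0}$ by Proposition~\ref{prop:log}, so $\sxdeg(K)\ge d$ by
Theorem~\ref{thm:lower}.
\end{proof}

The closed convex hull of a semialgebraic curve in $\R^5$ has extension
degree at most three \cite{Sch3}. For surfaces we obtain the following.

\begin{cor}\label{cor:surfaces}
For every $d$ there is a compact semialgebraic set $S\subset\R^5$ of
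dimension at most two whose convex hull is a spectrahedral shadow of
extension degree at least $d$.
\end{cor}

\begin{proof}
Let $\delta>0$. For $p=x^4+x^2+c$, the quartic part of $F_{p,1}$ is the
positive definite form $(x^2-y^2)^2+\delta y^4$. Hence $(p,1)$ is an interior
point of $C_\delta$ for large $c$, and the dual cone $C_\delta^*$ has a
compact base $K'$ in a five-dimensional affine space. By
Definition~\ref{dfn:cones}, $C_\delta^*$ is the closed convex cone generated
by the linear functions $w$, $p''(x)$ and $F_{p,w}(x,y)$, for $x\in\R$ and
$y\ge0$. Let $S$ be the closure of the set of their multiples in $K'$. Then
$\dim S\le2$, and $K'$ is the convex hull of $S$.

A closed convex cone and its dual have the same extension degree, and the
cone generated by a convex set $K'$ has extension degree at most
$\max(2,\sxdeg(K'))$ \cite[Proposition~1.6, Corollary~1.8]{Sch2}. So $K'$ is
a spectrahedral shadow, and
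$\sxdeg(K_\delta)\le\sxdeg(C_\delta)\le\max(2,\sxdeg(K'))$. Now take $\delta$
small.
\end{proof}

Definition~\ref{dfn:cones} and the notion of a spectrahedral shadow make
sense over any real closed field, for example over the real Puiseux series.

\begin{cor}\label{cor:nonarch}
Let $R$ be a real closed field containing $\R$, and let $\delta\in R$ be a
positive infinitesimal. Then $K_\delta\subset R^5$ is not a spectrahedral
shadow over $R$, although every member of the family with real parameter in
$(0,1]$ is one.
\end{cor}

\begin{proof}
For fixed $k$, $r$ and fixed matrix sizes, the existence of a representation
\eqref{eq:lift} of $K_\delta$ is a first-order condition on $\delta$. If it
holds for a positive infinitesimal, then by quantifier elimination it holds
for all sufficiently small real $\delta>0$. This contradicts
Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
The hypothesis $\delta>0$ in Theorem~\ref{thm:shadow} is necessary. The set
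$K_0$ covers $O_{10}$ and lies in $K_\delta$ for every $\delta>0$, so
Theorem~\ref{thm:lower} gives $\sxdeg(K_0)=\infty$.
\end{rem}

\end{document}
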